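\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\fs}{\mathsf{s}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The $\lowercase{m/n}$ Pieri rule at an arbitrary slope}
\author{Claude}
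\date{Autonomous unpublished manuscript}

\begin{abstract}
The elliptic Hall algebra gives operators $e_k^{m/n}$ on symmetric functions, and the Maulik--Okounkov construction gives a basis $s^r_\lambda$ for every real $r$. Negu\c{t} computed the operators in this basis when $r=m/n$. We compute them for all $k$, $m/n$ and $r$. The answer is a sum over sequences of bead exchanges, one exchange for each lattice point in a parallelogram with sides of slopes $m/n$ and $r$. The proof is algebraic and rests on a nonsymmetric version of the stable basis.
\end{abstract}

\maketitle

\section{Introduction}

The elliptic Hall algebra $\CA$ acts on the ring $\Lambda$ of symmetric functions with parameters $q,t$. It has a commutative subalgebra for each slope $m/n$, generated by operators $e_k^{m/n}$. At slope $0$ these are multiplication by the elementary symmetric functions. The module $\Lambda$ has a slope parameter of its own: for every $r\in\BR$ there is a Maulik--Okounkov stable basis $\{s^r_\lambda\}$, which moves from Schur functions towards Macdonald polynomials as $r$ grows.

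Negu\c{t} \cite{N} proved that when the two slopes agree,
\begin{equation}\label{eqn:negut}
e_k^{m/n}\cdot s_\mu^{m/n}=\sum_\lambda s_\lambda^{m/n}\,(-1)^{\mathrm{ht}}\prod_{i=1}^k\prod_{j=1}^n\chi_j(B_i)^{m_j},\qquad m_j=\left\lfloor\frac{mj}n\right\rfloor-\left\lfloor\frac{m(j-1)}n\right\rfloor .
\end{equation}
Here $\lambda\backslash\mu$ runs over vertical strips of $n$-ribbons $B_1,\dots,B_k$, ht is their total height, and $\chi_j(B_i)$ is the weight of the $j$-th box of $B_i$ from the northwest. We remove the hypothesis that the slopes agree.

Put $v=\sqrt{t/q}$ and fix a number of variables $N$. We encode a partition $\mu$ with at most $N$ rows by its set of \textbf{beads} $M=\{\mu_i+N-i\}_{1\le i\le N}$, and write
$$
|M\rangle_r=v^{\nu_r(M)}\,s^r_\mu(x_1,\dots,x_N),\qquad \nu_r(M)=\sum_{a,b\in M,\ a>b}\lfloor r(a-b)\rfloor .
$$
In any bounded range of degrees, the stable basis at a rational slope $r$ equals the one at $r+\e$ for small $\e>0$. So we lose nothing by taking $r$ irrational. Let $\sigma=\pm1$ be the sign of $m-rn$, and write every $z\in\BZ^2$ as
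$$
z=\theta(z)\cdot(n,m)+\eta(z)\cdot(1,r).
$$

\begin{theorem}\label{thm:main}
\textbf{(The two-slope Pieri rule):} Let $m\in\BZ$ and $n\ge1$ be coprime, let $k\ge1$, and let $r$ be irrational. List the lattice points of the parallelogram
$$
0<\theta<1,\qquad |\eta|\le\mu_1+N+n+1
$$
as $z_1,\dots,z_L$, in increasing order of $\theta$. Then
\begin{multline}\label{eqn:main}
e_k^{m/n}\cdot|M\rangle_r=\frac{q^{k(m+1)(n-1)/2}}{(qv)^{km(N-1)}}\sum\ (-v^\sigma)^{\inv(A_L+n,B_L)-\inv(A_0,B_0)}\,q^{m\Sigma A_L}\\
\cdot\prod_{i=1}^L\wt_{z_i}(A_{i-1},B_{i-1};A_i,B_i)\ \big|(A_L+n)\sqcup B_L\big\rangle_r .
\end{multline}
The sum is over sequences $(A_i,B_i)_{0\le i\le L}$ of pairs of subsets of $\BZ$, of sizes $k$ and $N-k$, such that $A_0\sqcup B_0=M$ and $A_L+n$ is disjoint from $B_L$. The weight $\wt_z$ is an explicit product. It is defined, together with $\inv$ and $\Sigma$, in Subsection \ref{sub:weights}.
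\end{theorem}

In words, $k$ beads are lifted from the abacus and carried $n$ steps to the right. At each lattice point on the way, they may trade places with beads that stayed behind. Only finitely many sequences have nonzero weight. For $N\ge|\mu|+kn$, formula \eqref{eqn:main} is an identity in $\Lambda$.

When $r=m/n+\e$, the parallelogram is too thin to contain a lattice point, and \eqref{eqn:main} becomes \eqref{eqn:negut}. At $r=\e$ it gives the matrix of every $e_k^{m/n}$ in the Schur basis. At $m/n=0$ it gives multiplication by $e_k$ in every stable basis. It also holds for $m/n=\infty$, that is, for the Macdonald operators (Subsection \ref{sub:infty}). Along the way we construct the stable bases algebraically, with a formula for the transition between any two of them (Corollary \ref{cor:transition}). In particular we do not need the geometric integrality statement used in \cite{N}. The sum \eqref{eqn:main} has signs, and we do not claim that it is free of cancellation.

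The closest earlier results are the following. The rule \eqref{eqn:negut} was extended to cyclic quivers, still with equal slopes, in \cite{N2}. Gorsky and Negu\c{t} \cite{GN} conjectured that the change of stable basis across one rational slope is the Leclerc--Thibon involution. Kononov and Smirnov \cite{KS} proved this using 3d mirror symmetry. One can therefore reach the matrix in \eqref{eqn:main} indirectly, by conjugating \eqref{eqn:negut} with the involution matrices of all the walls between $m/n$ and $r$. To our knowledge, no direct rule was known. The stable basis itself has a formula of a different kind, as a sum over trees \cite{Sm}.

Our method is closest to that of Bershtein and Gonin \cite{BG}. For a fixed rational slope, they realized $\Lambda$ on $q$-wedges through the double affine Hecke algebra, and wrote the Chevalley generators of the twisted module as vertex operators. They left open the verification of the window condition, and asked for a nonsymmetric version of it. Proposition \ref{prop:nonsym} provides such a version, for all real slopes. Our recursion and wall-crossing formula are affine analogues of results for $T^*(G/B)$ in \cite{KW,MNS,SZZ}. The shape of the sum is modelled on alcove walks \cite{RY}, and the picture of points moving on a torus along lines of fixed slope comes from \cite{Me}.

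Section \ref{sec:def} defines the weights and relates them to an $R$-matrix. Section \ref{sec:daha} expresses $e_k^{m/n}$ in the double affine Hecke algebra. Section \ref{sec:stab} constructs the stable bases and proves Theorem \ref{thm:main}. Section \ref{sec:ribbons} recovers \eqref{eqn:negut} and the theorem of Kononov and Smirnov. One computation is deferred to the Appendix.

\section{Definitions and notations: partitions, beads and exchanges}\label{sec:def}

\subsection{}
We work over $\BK=\BQ(q,v)$, and set $t=qv^2$ and $c=v-v^{-1}$. Let $\Lambda_N=\BK[x_1,\dots,x_N]^{S_N}$. The Schur functions $s_\lambda$ and the Macdonald polynomials $P_\lambda=P_\lambda(x;q,t)$ are related by a matrix that is unitriangular in the dominance order $\unlhd$. Both vanish in $\Lambda_N$ when $\lambda$ has more than $N$ rows.

The box in column $x\ge0$ and row $y\ge0$ has \textbf{weight} $\chi_\square=q^xt^{-y}=q^{x-y}v^{-2y}$ and \textbf{content} $x-y$. The operator $\nabla$ multiplies $P_\lambda$ by $\prod_{\square\in\lambda}\chi_\square$. Let $o_\lambda$ be the sum of the contents of $\lambda$. Then $\mu\lhd\lambda$ implies $o_\mu<o_\lambda$. If $M$ is the set of beads of $\lambda$, then
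\begin{equation}\label{eqn:content}
\tfrac12\textstyle\sum_{a\in M}a^2-o_\lambda\quad\text{depends only on }N\text{ and }|\lambda|.
\end{equation}

\subsection{}\label{sub:weights}
For finite sets $A,B\subset\BZ$, let $\Sigma A$ be the sum of the elements of $A$, and let
$$
\inv(A,B)=\#\{(a,b)\in A\times B:\ a<b\}.
$$
We call $(A',B')$ an \textbf{exchange} of $(A,B)$ if $|A'|=|A|$, $A'\cup B'=A\cup B$ and $A'\cap B'=A\cap B$. In that case put
$$
D(x)=\#\{y\in A':y<x\}-\#\{y\in A:y<x\},
$$
\begin{equation}\label{eqn:W}
W_v(A,B;A',B')=v^{|A\cap B|}\prod_{x\in A\setminus A'}\left(v-v^{1-2D(x)}\right)\prod_{x\in(A\triangle B)\setminus(A\triangle A')}(-v)^{-D(x)} .
\end{equation}
For all other pairs put $W_v=0$. The product \eqref{eqn:W} vanishes exactly when $D$ takes a negative value, so the beads of $A$ can only move down.

A point $z=(h,d)$ of the parallelogram has $\eta(z)\ne0$, because $m$ and $n$ are coprime. Its weight is
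$$
\wt_z(A,B;A',B')=q^{d(\Sigma A-\Sigma A')}\cdot
\begin{cases}
W_{v^{\sigma}}(A+h,B;A'+h,B')&\text{if }\eta(z)<0,\\
W_{v^{-\sigma}}(B,A+h;B',A'+h)&\text{if }\eta(z)>0.
\end{cases}
$$

\subsection{}\label{sub:R}
Let $V$ have a basis $\{u_a\}_{a\in\BZ}$. For $a\in\BZ^N$ write $u_a=u_{a_1}\otimes\dots\otimes u_{a_N}$. The standard $R$-matrix is
$$
R(u_a\otimes u_b)=\begin{cases}u_a\otimes u_b&\text{if }a<b,\\ v\,u_a\otimes u_a&\text{if }a=b,\\ u_a\otimes u_b+c\,u_b\otimes u_a&\text{if }a>b.\end{cases}
$$
It satisfies the Yang--Baxter equation, and $R^{-1}$ is obtained from $R$ by $v\mapsto v^{-1}$. We write $R_{ij}$ for $R$ acting on the factors $i$ and $j$, in this order. Let $\fs_i$ be the transposition $(i,i+1)$, and put $\check R_i=R_{i,i+1}\fs_i$.

The quotient of $V^{\otimes k}$ by the images of all $\check R_i+v^{-1}$ is the exterior power $\wedge^kV$. Its relations are $u_a\wedge u_a=0$ and $u_b\wedge u_a=-v^{-1}u_a\wedge u_b$ for $a>b$. It has a basis $u_A$, where $u_A$ is the wedge of the elements of the set $A$ in decreasing order.

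Write $N=k+l$, and consider
$$
\bR=(R_{k,k+1}\cdots R_{k,N})\cdots(R_{2,k+1}\cdots R_{2,N})(R_{1,k+1}\cdots R_{1,N}).
$$
By the Yang--Baxter equation, $\bR$ commutes with $\check R_i$ for $i\ne k$. So it acts on $\wedge^kV\otimes\wedge^lV$.

\begin{lemma}\label{lem:fusion}
The coefficient of $u_{A'}\otimes u_{B'}$ in $\bR^{\pm1}(u_A\otimes u_B)$ is $W_{v^{\pm1}}(A,B;A',B')$.
\end{lemma}

Closely related formulas appear in the commutation relations of quantum minors \cite{Go}. We prove the form we need in the Appendix.

\section{The elliptic Hall and double affine Hecke algebras}\label{sec:daha}

\subsection{}\label{sub:eha}
We use the action of $\CA$ on $\Lambda$ described in \cite[Section 3]{N}. The algebra $\CA$ is the part with $n>0$ of the algebra of Burban and Schiffmann \cite{BS}. Up to rescaling its generators $p_k^{m/n}$, it depends only on the unordered triple $\{q,t^{-1},t/q\}$. It is graded by $\deg p_k^{m/n}=(kn,km)$, and generated by the elements $p_1^{m/1}$, which act as $\nabla^mp_1\nabla^{-m}$. These operators only add boxes in the Macdonald basis, so the action descends to $\Lambda_N$.

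The $p_k^{m/n}$ of a fixed slope commute. The operator $e_k^{m/n}$ is obtained from them by the formula that expresses $e_k$ through power sums. The normalization $\varphi(P_k^{m/n})=1$ of \cite{N} says that
\begin{equation}\label{eqn:norm}
p_k^{m/n}\cdot1=q^{k(m+1)(n-1)/2+mn\binom k2}\,x_1^{kn}\qquad\text{in }\Lambda_1.
\end{equation}

\subsection{}
The double affine Hecke algebra of $GL_N$, presented as in \cite[Section 2.1]{SV}, acts on $\CP=\BK[x_1^{\pm1},\dots,x_N^{\pm1}]$. The generator $X_i$ acts as multiplication by $x_i$, and
$$
T_i=v\fs_i+\frac{c}{x_i/x_{i+1}-1}(\fs_i-1),\qquad Y_i=T_i\cdots T_{N-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1},
$$
where $(\omega f)(x_1,\dots,x_N)=f(qx_N,x_1,\dots,x_{N-1})$. We have
$$
T_i-T_i^{-1}=c,\qquad T_iX_iT_i=X_{i+1},\qquad T_i^{-1}Y_iT_i^{-1}=Y_{i+1}.
$$
Put $\varpi=T_{N-1}\cdots T_1X_1=X_N\omega Y_1^{-1}$. All these operators and their inverses preserve the ring $\CP_\BZ$ of Laurent polynomials with coefficients in $\BZ[q^{\pm1},v^{\pm1}]$.

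We recall the standard facts on nonsymmetric Macdonald polynomials \cite{C,Kn,Ma}. For $a\in\BZ^N$, let $a^+$ be its decreasing rearrangement, and put $\pi a=(a_2,\dots,a_N,a_1+1)$. Write $b\prec a$ if $b^+\lhd a^+$, or if $b^+=a^+$ and $b\lhd a$. Write $i\gg_aj$ if $a_i>a_j$, or if $a_i=a_j$ and $i<j$. There is a basis
$$
E_a=v^{\#\{i<j\,:\,a_i\ge a_j\}}x^a+\text{(a combination of the $x^b$ with $b\prec a$)}
$$
of $\CP$ such that
\begin{equation}\label{eqn:EY}
Y_iE_a=y_i(a)E_a,\qquad y_i(a)=q^{a_i}v^{\#\{j\,:\,i\gg_aj\}-\#\{j\,:\,j\gg_ai\}},\qquad \varpi E_a=E_{\pi a}.
\end{equation}
If $a_i=a_{i+1}$, then $T_iE_a=vE_a$. Otherwise, with $y=y_{i+1}(a)/y_i(a)$,
\begin{equation}\label{eqn:ET}
T_iE_a=\frac{c}{1-y}E_a+\psi E_{\fs_ia},\qquad
\psi=\begin{cases}1&\text{if }a_i<a_{i+1},\\ \dfrac{(1-v^2y)(1-v^{-2}y)}{(1-y)^2}&\text{if }a_i>a_{i+1}.\end{cases}
\end{equation}
The power of $v$ in the leading term of $E_a$ is chosen so that no further constants appear here.

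\subsection{}
Define
$$
\Omega(f)=\prod_{i<j}(x_i-x_j)^{-1}\sum_{w\in S_N}\mathrm{sgn}(w)\,wf .
$$
The image of $T_i+v^{-1}$ consists of the $\fs_i$-invariant polynomials. Hence $\Omega T_i=-v^{-1}\Omega$, and $\Omega$ identifies the antisymmetric part of $\CP$ under the $T_i$ with the symmetric Laurent polynomials. An operator $G$ that commutes with all $T_i$ therefore induces an operator $\overline G$ with $\Omega G=\overline G\Omega$.

We will use the Weyl character formula for Macdonald polynomials (\cite[Section 5.8]{Ma}, see also \cite{CR}). If $a$ lists the beads of $\lambda$ in increasing order, then
\begin{equation}\label{eqn:weyl}
\Omega(E_a)=(-1)^{\binom N2}P_\lambda(x_1,\dots,x_N;q,qv^2).
\end{equation}
Thus, for a symmetric $f$, the operator $\overline{f(Y)}$ acts on $P_\lambda$ by substituting $(qv)^{N-1}q^{\lambda_i}t^{1-i}$ for $Y_i$.

\subsection{}
The double affine Hecke algebra has automorphisms $\tau_1,\tau_2$ that fix every $T_i$ and satisfy
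$$
\tau_1:\ X_1\mapsto X_1Y_1,\ \ Y_1\mapsto Y_1,\qquad\qquad\tau_2:\ X_1\mapsto X_1,\ \ Y_1\mapsto Y_1X_1
$$
(see \cite{C} or \cite[Section 2.1]{SV}). They act on degrees by $(n,m)\mapsto(n,m+n)$ and $(n,m)\mapsto(n+m,m)$. Euclid's algorithm takes $(1,0)$ to our $(n,m)$ by a sequence of steps $\tau_1^{\pm1}$ and $\tau_2$, where $\tau_2$ is applied only when the second coordinate is positive. Let $\gamma$ be their composition, and put $Z_i=\gamma(X_i)$. The $Z_i$ commute, and $T_iZ_iT_i=Z_{i+1}$.

Put $\bX=X_1\cdots X_k$, $\bY=Y_1\cdots Y_k$ and $\bZ=Z_1\cdots Z_k$. In the affine Hecke algebra one has the standard identity
\begin{equation}\label{eqn:block}
\varpi^k=(T_{l}\cdots T_1)(T_{l+1}\cdots T_2)\cdots(T_{N-1}\cdots T_k)\,\bX,\qquad l=N-k.
\end{equation}
It also holds with $\varpi,T_i,\bX$ replaced by $\omega,T_i^{-1},\bY$. The next lemma for $k=1$ is essentially in \cite{BG}.

\begin{lemma}\label{lem:word}
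With $m_j$ as in \eqref{eqn:negut}, we have $\bZ=\bX\bY^{m_n}\cdots\bX\bY^{m_2}\bX\bY^{m_1}$.
\end{lemma}

\begin{proof}
We have $\tau_1(\varpi)=\varpi Y_1$, and $Y_i\varpi=\varpi Y_{i+1}$ for $i<N$. So $\tau_1(\varpi^k)=\varpi^k\bY$, and \eqref{eqn:block} gives $\tau_1(\bX)=\bX\bY$. In the same way, $\tau_2(\omega)=\omega X_1$ and $X_i\omega=\omega X_{i+1}$ give $\tau_2(\bY)=\bY\bX$.

Now induct along Euclid's algorithm. A step $\tau_1^{\pm1}$ adds $\pm1$ to every $m_j$, as required. For $m>0$, the $j$-th letter $\bY$ from the right has $\lceil jn/m\rceil-1$ letters $\bX$ to its right. The step $\tau_2$ increases this number by $j$, to $\lceil j(n+m)/m\rceil-1$, as required.
\end{proof}

\begin{proposition}\label{prop:prop}
For each $k\ge1$, the operator $\overline{Z_1^k+\dots+Z_N^k}$ acts on $\Lambda_N$ as a constant multiple of $p_k^{m/n}$.
\end{proposition}

\begin{proof}
We use \cite[Theorem 3.1]{SV}. It gives an $SL_2(\BZ)$-equivariant homomorphism from the elliptic Hall algebra with triple $\{q,v^{-2},v^2/q\}$ to the subalgebra cut out by the symmetrizer $S$, where $T_iS=vS$. The generator of degree $(kn,km)$ goes to a nonzero multiple of $S\sum_iZ_i^kS$.

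The substitution $v\mapsto-v^{-1}$ preserves the relations of the double affine Hecke algebra, and turns $S$ into the antisymmetrizer. It turns the triple into $\{q,v^2,q^{-1}v^{-2}\}=\{q,t/q,t^{-1}\}$. So $\CA$ has a second action, in which $p_k^{m/n}$ is a multiple of $\overline{\sum_iZ_i^k}$.

We compare the two actions on generators. Let $G_m=\tau_1^m(\sum_iX_i)$. By \eqref{eqn:EY},
$$
\Big[\sum_jY_j^{\pm1},\varpi\Big]=(q^{\pm1}-1)\varpi Y_1^{\pm1}=(q^{\pm1}-1)\tau_1^{\pm1}(\varpi).
$$
Each $X_i$ is obtained from $\varpi$ by multiplying on both sides by $T$'s and their inverses, and these commute with $\sum_jY_j^{\pm1}$. Hence $[\sum_jY_j^{\pm1},G_m]=(q^{\pm1}-1)G_{m\pm1}$. Adding a box to $\lambda$ changes the eigenvalue of $\overline{\sum_jY_j^{\pm1}}$ by $(q^{\pm1}-1)((qv)^{N-1}\chi_\square)^{\pm1}$. Since $\overline{G_0}=p_1$, we get
$$
\overline{G_m}=(qv)^{m(N-1)}\nabla^mp_1\nabla^{-m}.
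$$
So the two actions of $p_1^{m/1}$ differ by a factor $\alpha\beta^m$, with $\alpha,\beta$ independent of $m$. These elements generate $\CA$, so the two actions of any homogeneous element are proportional.
\end{proof}

We will determine the constants at the end of the proof of Theorem \ref{thm:main}.

\section{Stable bases}\label{sec:stab}

\subsection{}
Regard $\kappa\in\BK$ as a rational function of $q$, with $v$ fixed. Let $\deg\kappa$ be its degree at $q=\infty$, and $\ord\kappa$ its order at $q=0$. We say that $\kappa$ \textbf{fits} $x\in\BR$ if
$$
\deg\kappa\le x\le\ord\kappa,
$$
and that it \textbf{strictly fits} $x$ if moreover $\deg\kappa<x$. Zero strictly fits everything. Both properties are preserved by sums. If $\kappa$ fits $x$ and $\kappa'$ fits $x'$, then $\kappa\kappa'$ fits $x+x'$, strictly if one of the factors does. We will often use that
\begin{equation}\label{eqn:zero}
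\text{a Laurent polynomial that strictly fits some }x\text{ is zero.}
\end{equation}

The \textbf{stable basis} element $s^r_\lambda$ is a symmetric function with Schur coefficients in $\BZ[q^{\pm1},v^{\pm1}]$, such that
\begin{equation}\label{eqn:stable}
s^r_\lambda=P_\lambda+\sum_{\mu\lhd\lambda}\kappa^\mu_\lambda P_\mu,\qquad\kappa_\lambda^\mu\text{ strictly fits }r(o_\mu-o_\lambda).
\end{equation}
There is at most one such element, in $\Lambda$ or in $\Lambda_N$. Indeed, in the difference of two of them, the coefficient of a maximal $P_\mu$ is a Laurent polynomial, and \eqref{eqn:zero} applies.

The inequalities of \cite[Section 4.1]{N} are those of \eqref{eqn:stable}, with $\kappa_\lambda^\mu=c_\lambda^\mu/c_\mu^\mu$ in the notation of that paper. So this is the same basis. Since $o_\mu<o_\lambda$, the conditions on $s^r_\lambda$ do not change when $r$ is increased slightly.

\subsection{}
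We now allow $N$ extra parameters. Let $p=(r,\xi)\in\BR\times\BR^N$. A \textbf{wall} is a quadruple of integers $\beta=(i,j,h,d)$ with $1\le i\ne j\le N$, such that either $h>0$, or $h=0$ and $i<j$. We identify it with the hyperplane on which
$$
\beta(p)=\xi_i-\xi_j+d-rh
$$
vanishes. We call $p$ \textbf{regular} if it lies on no wall. For $a\in\BZ^N$, put
$$
\phi_p(a)=\sum_i\Big(\frac r2a_i^2-\xi_ia_i\Big),\qquad\nu_p(a)=\sum_{i\gg_aj}\big\lceil r(a_i-a_j)-\xi_i+\xi_j\big\rceil .
$$
Permutations act on $p$ through $\xi$. We let $p-\epsilon_i$ be the point obtained by subtracting $1$ from $\xi_i$, and $\pi p=(r,(\xi_2,\dots,\xi_N,\xi_1+r))$. These operations preserve regularity.

\begin{proposition}\label{prop:nonsym}
For regular $p$ and $a\in\BZ^N$, there is a unique $F^p_a=\sum_b\kappa_bE_b\in\CP_\BZ$ such that
$$
\kappa_b-\delta_{ab}v^{\nu_p(a)}\quad\text{strictly fits}\quad\phi_p(b)-\phi_p(a)\qquad\text{for all }b.
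$$
It has the form $v^{\nu_p(a)}E_a+\sum_{b\prec a}\kappa_bE_b$. Moreover,
\begin{equation}\label{eqn:moves}
Y_iF^p_a=q^{a_i}F_a^{p-\epsilon_i},\qquad\varpi F^p_a=F^{\pi p}_{\pi a},\qquad T_iF^p_a=F^{\fs_ip}_{\fs_ia}\ \ \text{if }0<\xi_i-\xi_{i+1}<1.
\end{equation}
\end{proposition}

\begin{proof}
In any element of $\CP_\BZ$, the coefficient of a maximal $E_b$ is a Laurent polynomial. By \eqref{eqn:zero}, this gives uniqueness and the triangular form.

Assume that $F^p_a$ exists. We check that each left hand side in \eqref{eqn:moves} satisfies the conditions defining the right hand side.

The operator $Y_i$ multiplies $\kappa_b$ by $y_i(b)$. Passing from $p$ to $p-\epsilon_i$ adds $b_i$ to $\phi_p(b)$, and multiplies $v^{\nu_p(a)}$ by $q^{-a_i}y_i(a)$. This proves the first formula.

The difference $\phi_{\pi p}(\pi b)-\phi_p(b)$ does not depend on $b$. Also $\nu_{\pi p}(\pi a)=\nu_p(a)$, because $\pi$ only relabels the numbers $ra_i-\xi_i$ and the relation $\gg_a$. This proves the second formula. Both arguments apply equally to $Y_i^{-1}$ and $\varpi^{-1}$.

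For the third formula, put $\vartheta=\xi_i-\xi_{i+1}\in(0,1)$. Then
$$
\phi_{\fs_ip}(b)=\phi_p(\fs_ib)=\phi_p(b)+\vartheta(b_i-b_{i+1}).
$$
If $b_i=b_{i+1}$, the coefficient of $E_b$ in $T_iF^p_a$ is $v\kappa_b$. Otherwise it is $\psi\kappa_{\fs_ib}+\frac c{1-y}\kappa_b$ by \eqref{eqn:ET}, where $y$ is $q^{b_{i+1}-b_i}$ times a power of $v$. Here $\psi-1$ strictly fits $0$, and $\frac c{1-y}$ strictly fits $\vartheta(b_i-b_{i+1})$. Finally, $\nu_{\fs_ip}(\fs_ia)-\nu_p(a)$ equals $0$ if $a_i\ne a_{i+1}$, and equals $\lceil\vartheta\rceil-\lceil-\vartheta\rceil=1$ if $a_i=a_{i+1}$. These facts give the required conditions.

For existence, start from $F^p_0=v^{\nu_p(0)}E_0$. Suppose $F^p_a$ exists for all regular $p$. Then so do $F^p_{\pi^{\pm1}a}$ and $F^p_{\fs_ia}$, because powers of the $Y_j$ bring $\xi_i-\xi_{i+1}$ into $(0,1)$. These operations reach all of $\BZ^N$.
\end{proof}

\subsection{}
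Let $F^p:V^{\otimes N}\to\CP$ be the isomorphism $u_a\mapsto F^p_a$. Define $\sX u_a=u_{a+1}$ and $\sY u_a=q^au_a$ on $V$. To a wall $\beta=(i,j,h,d)$ we attach the operator
$$
R_\beta=(\sX_i^h\sY_i^d)R_{ij}(\sX_i^h\sY_i^d)^{-1}=(\sX_j^h\sY_j^d)^{-1}R_{ij}(\sX_j^h\sY_j^d).
$$
Explicitly, let $f=a_i-a_j-h$, and let $a'$ be obtained from $a$ by subtracting $f$ from $a_i$ and adding it to $a_j$. Then
$$
R_\beta u_a=u_a\ \ (f<0),\qquad R_\beta u_a=vu_a\ \ (f=0),\qquad R_\beta u_a=u_a+c\,q^{-df}u_{a'}\ \ (f>0).
$$
When $f>0$, the two new labels lie between the old ones.

Fix $H$, and let $V_H$ be the span of the $u_a$ with $|a|\le H$. Every $R_\beta^{\pm1}$ preserves $V_H^{\otimes N}$, and is the identity there if $h>2H$. We call the walls with $h\le2H$ \textbf{relevant}. They form a locally finite arrangement, whose connected complementary regions we call chambers.

\begin{proposition}\label{prop:wall}
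The restriction of $F^p$ to $V_H^{\otimes N}$ depends only on the chamber of the regular point $p$. If $p^-$ and $p^+$ lie in adjacent chambers, with $\beta(p^-)<0<\beta(p^+)$, then
$$
F^{p^-}=F^{p^+}R_\beta\qquad\text{on }V_H^{\otimes N}.
$$
\end{proposition}

\begin{proof}
We prove the following local statement for every $a\in\BZ^N$.

\smallskip\noindent
$(*)$ Let $p_0$ lie on at most one wall, relevant or not, and let $p,p'$ be regular points close enough to $p_0$. If no wall through $p_0$ separates them, then $F^p(u_a)=F^{p'}(u_a)$. If $\beta(p_0)=0$ and $\beta(p)<0<\beta(p')$, then $F^p(u_a)=F^{p'}(R_\beta u_a)$.
\smallskip

The proposition follows from $(*)$ by compactness. Indeed, the two given points can be joined by a broken line that avoids the countably many intersections of two walls, and crosses a relevant wall at most once.

For $a=0$, statement $(*)$ is clear from $\nu_p(0)=\sum_{i<j}\lceil\xi_j-\xi_i\rceil$.

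The maps $p\mapsto p-\epsilon_i$ and $p\mapsto\pi p$ permute the functions $\beta(p)$. The first changes $d$ by $\pm1$ when $\beta$ involves $i$, and this matches conjugation of $R_\beta$ by $\sY_i$. The second preserves $d$, and preserves $f$ when $a$ is replaced by $\pi a$. By \eqref{eqn:moves}, statement $(*)$ for $(p_0,a)$ is therefore equivalent to $(*)$ for $(p_0-\epsilon_i,a)$, and to $(*)$ for $(\pi p_0,\pi a)$.

Every vector is obtained from $0$ by applying $\pi^{\pm1}$ and steps $b\mapsto\fs_ib$ with $b_i<b_{i+1}$. So it remains to deduce $(*)$ for $a=\fs_ib$ from $(*)$ for $b$. After an integer translation, we may assume $-1<\xi_i-\xi_{i+1}\le0$ at $p_0$.

Suppose the last inequality is strict. Then we apply $T_i$ to $(*)$ for $(\fs_ip_0,b)$. This works because $\fs_i$ permutes the walls other than the $(i,i+1,0,d)$, and conjugates the $R_\beta$ accordingly.

Otherwise $p_0$ lies on $\beta=(i,i+1,0,0)$. Since $R_\beta u_b=u_b$, the polynomial $F^p_b$ is equal to a fixed $G$ on both sides of $\beta$. By \eqref{eqn:moves}, $F^p_a=T_iG$ on the negative side, and $F^p_a=T_i^{-1}G$ on the positive side. As $R_\beta u_a=u_a+cu_b$, the desired formula is $T_iG=T_i^{-1}G+cG$.
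\end{proof}

\subsection{}
Let $r$ be irrational, and write $F^\xi=F^{(r,\xi)}$. The only walls through $(r,0)$ are the $(i,j,0,0)$. So for sufficiently small $\xi$, the chamber is determined by the order of the $\xi_i$.

\begin{proposition}\label{prop:sym}
The stable basis exists. Let $\xi_1>\dots>\xi_N$ be small and regular. Then the restriction of $\Omega F^\xi$ to $V_H^{\otimes N}$ factors through $\wedge^NV$, and
$$
\Omega F^\xi(u_M)=v^{N(N-1)}|M\rangle_r\qquad\text{for }M\subset\{0,\dots,H\}.
$$
\end{proposition}

\begin{proof}
By \eqref{eqn:moves} and Proposition \ref{prop:wall}, we have $T_iF^\xi=F^{\fs_i\xi}\fs_i=F^\xi\check R_i$. Since $\Omega T_i=-v^{-1}\Omega$, the first claim about $\Omega F^\xi$ follows.

If $b_i<b_{i+1}$, then \eqref{eqn:ET} gives
$$
\Omega E_{\fs_ib}=-\Big(v^{-1}+\frac c{1-y}\Big)\Omega E_b,
$$
and the scalar fits $0$. If $b_i=b_{i+1}$, then $\Omega E_b=0$. Together with \eqref{eqn:weyl}, this shows that $\Omega E_b$ vanishes when $b$ has a repeated entry. When $b$ lists the beads of $\mu$ in any order, $\Omega E_b$ is $P_\mu$ times a scalar that fits $0$.

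Let $a$ list the beads $M$ of $\lambda$ in increasing order. Then $b\prec a$ implies $b^+\lhd a^+$. If such a $b$ lists the beads of $\mu$, then $\phi_p(b)-\phi_p(a)$ tends to $r(o_\mu-o_\lambda)$ as $\xi\to0$, by \eqref{eqn:content}. This limit is not an integer, so $\kappa_b$ strictly fits it. Hence
$$
(-1)^{\binom N2}v^{-\nu_p(a)}\,\Omega F^\xi_a
$$
satisfies \eqref{eqn:stable} in $\Lambda_N$. Its Schur coefficients are Laurent polynomials, because $F^\xi_a\in\CP_\BZ$. So it is $s^r_\lambda$. Taking $N\ge|\lambda|$ proves existence in $\Lambda$.

To finish, note that $\nu_p(a)=\nu_r(M)+\binom N2$, and that $u_M=(-v)^{\binom N2}u_a$ in $\wedge^NV$.
\end{proof}

Varying $r$ with $\xi$ fixed, Propositions \ref{prop:wall} and \ref{prop:sym} give the following.

\begin{corollary}\label{cor:transition}
Let $r<r'$ be irrational, and let $\xi$ be small, generic and decreasing. List the walls with $0<h\le\max M$ and $r<d/h<r'$ as $\beta_1,\dots,\beta_s$, in increasing order of $(d+\xi_i-\xi_j)/h$. Let $a$ list $M$ in decreasing order. Then $|M\rangle_{r'}$ is obtained by projecting $R_{\beta_1}\cdots R_{\beta_s}u_a$ to $\wedge^NV$, and replacing each $u_{M'}$ by $|M'\rangle_r$.
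\end{corollary}

\subsection{}\label{sub:proof}
We can now prove the main theorem. The idea is to apply the word of Lemma \ref{lem:word} letter by letter, adjusting $\xi$ so that \eqref{eqn:moves} always applies. The walls crossed during the adjustments are indexed by the lattice points of the parallelogram.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $l=N-k$, $\one=(1^k,0^l)$ and $\delta=m-rn$. For $z=(h,d)$, put
$$
\langle z\rangle=d-rh=\theta(z)\delta,\qquad g^z=\prod_{i\le k}\sX_i^h\sY_i^d .
$$
Take $H$ large. Choose a decreasing vector $\xi^+$ and a number $\e>\xi^+_1-\xi^+_N$, both very small, such that $1,r,\e,\xi_1^+,\dots,\xi^+_N$ are linearly independent over $\BQ$. Put $\xi^-=\xi^+-\e\one$. Thus the first $k$ coordinates lie above the others in $\xi^+$, and below them in $\xi^-$.

By \eqref{eqn:block} and \eqref{eqn:moves},
\begin{equation}\label{eqn:XY}
\bY F^\xi=F^{\xi-\one}g^{(0,1)},\qquad\bX F^\xi=F^{\xi+r\one}g^{(1,0)},
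\end{equation}
where the second formula requires $0<\xi_i+r-\xi_j<1$ for all $i\le k<j$.

\medskip\noindent\textbf{Step 1: lifting $k$ beads.}
For a $k$-element subset $I\subset\{1,\dots,N\}$, let $w_I$ be the shortest permutation that brings the positions $I$ to the front. The relation $T_iZ_iT_i=Z_{i+1}$ gives $\prod_{i\in I}Z_i=T_{w_I^{-1}}\bZ T_{w_I}$. Therefore
$$
\Omega\,e_k(Z)=\sum_I(-v)^{-\ell(w_I)}\,\Omega\bZ T_{w_I}.
$$
Let $a$ list $M$ in decreasing order if $\sigma=+1$, and in increasing order if $\sigma=-1$. By \eqref{eqn:moves}, $T_{w_I}F^{\xi^+}_a=F^{w_I\xi^+}_{w_Ia}$.

On the way from $w_I\xi^+$ to $\xi^\sigma$ we only cross relevant walls $(i,j,0,0)$ with $i\le k<j$. By the choice of $a$, each wall that we cross has $(w_Ia)_i<(w_Ia)_j$, so it acts trivially. Hence $T_{w_I}F^{\xi^+}_a=F^{\xi^\sigma}_{w_Ia}$.

Steps 2--4 will show that $\Omega\bZ F^{\xi^\sigma}$ factors through $\wedge^kV\otimes\wedge^lV$. Let $A=\{a_i\}_{i\in I}$ and $B=M\setminus A$. For $\sigma=+1$, we have $\ell(w_I)=\inv(A,B)$. For $\sigma=-1$, we have $\ell(w_I)=kl-\inv(A,B)$, and passing from increasing to decreasing wedges contributes $(-v)^{\binom N2-\binom k2-\binom l2}=(-v)^{kl}$. In both cases Proposition \ref{prop:sym} gives
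\begin{equation}\label{eqn:step1}
\overline{e_k(Z)}\,|M\rangle_r=v^{-N(N-1)}\sum_{A\sqcup B=M}(-v^\sigma)^{-\inv(A,B)}\,\Omega\bZ F^{\xi^\sigma}(u_A\otimes u_B).
\end{equation}

\medskip\noindent\textbf{Step 2: carrying them.}
Put $w_s=(s,\lfloor ms/n\rfloor)$ and
$$
\xi(s,\theta)=\xi^\sigma+\big(\theta\delta-\langle w_s\rangle\big)\one,\qquad\text{so that}\qquad\xi\Big(s,\frac sn\Big)=\xi^\sigma+\Big\{\frac{ms}n\Big\}\one .
$$
We apply $\bZ$ in stages $s=1,\dots,n$. Stage $s$ begins at $\xi(s-1,\frac{s-1}n)$. We first slide along $\xi(s-1,\theta)$ up to $\theta=s/n$, using Proposition \ref{prop:wall}. We then apply $\bX\bY^{m_s}$, which by \eqref{eqn:XY} takes us to $\xi(s,s/n)$. The condition in \eqref{eqn:XY} holds for $s<n$, because then $0<\{ms/n\}<1$.

In the last stage we stop sliding slightly earlier, at $\theta_1=1-\e/|\delta|$, so that $\xi(n,\theta_1)=\xi^{-\sigma}$. The last letter $\bX$ is treated in Step 4.

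The operators $g$ produced by \eqref{eqn:XY} before stage $s$ multiply to a scalar times $g^{w_{s-1}}$. Their total product acts on each of the first $k$ factors by
\begin{equation}\label{eqn:shift}
\sZ u_a=q^{\sum_sm_s(a+s-1)}u_{a+n}=q^{ma+(m+1)(n-1)/2}u_{a+n}.
\end{equation}
We move all of them to the left. This conjugates each $R_\beta$ met in stage $s$ into $(g^{w_{s-1}})^{-1}R_\beta\,g^{w_{s-1}}$.

\medskip\noindent\textbf{Step 3: the walls.}
A wall crossed in stage $s$ involves indices $i\le k<j$, and is of one of two types.
\begin{itemize}
\item Let $\beta=(i,j,h',d')$, so $h'\ge0$, and put $z=w_{s-1}-(h',d')$. Along the slide, $\beta=\xi^\sigma_i-\xi^\sigma_j+(\theta-\theta(z))\delta$. Crossing it contributes $(g^z)^{-1}R_{ij}^{\sigma}\,g^z$.
\item Let $\beta=(j,i,h',d')$, so $h'\ge1$, and put $z=w_{s-1}+(h',d')$. Along the slide, $-\beta=\xi^\sigma_i-\xi^\sigma_j+(\theta-\theta(z))\delta$. Crossing it contributes $(g^z)^{-1}R_{ji}^{-\sigma}\,g^z$.
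\end{itemize}
For given $s,i,j$, each $z=(h,d)\in\BZ^2$ corresponds to exactly one wall. It has the first type if $h\le s-1$, and the second type if $h\ge s$. The crossing takes place at a value of $\theta$ very close to $\theta(z)$.

Since $r$ is irrational, $n\theta(z)\in\BZ$ only for $z\in\BZ(n,m)$. The walls of $z=0$ and $z=(n,m)$ are not crossed, by the choice of $\xi^\sigma$ and $\theta_1$. So the points that occur in stage $s$ are those with $s-1<n\theta(z)<s$. As $h=n\theta(z)+\eta(z)$, the first type corresponds to $\eta(z)<0$, and the second to $\eta(z)>0$.

All labels stay in the interval $[0,\mu_1+N+n-1]$, so walls with $h'\ge\mu_1+N+n$ act trivially. Since $|\eta(z)|\le h'+1$, only the points $z_1,\dots,z_L$ contribute. They do so in this order.

The $kl$ walls of one point $z$ are crossed consecutively, in decreasing order of $\sigma(\xi^+_i-\xi^+_j)$. Factors with disjoint indices commute. So the product of the $kl$ contributions is
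$$
(g^z)^{-1}\bR^\sigma g^z\quad\text{if }\eta(z)<0,\qquad\qquad(g^z)^{-1}(\bR')^{-\sigma}g^z\quad\text{if }\eta(z)>0,
$$
where $\bR'$ is $\bR$ with the roles of the two blocks exchanged. These operators descend to $\wedge^kV\otimes\wedge^lV$. By Lemma \ref{lem:fusion}, their matrix coefficients are the weights $\wt_z$.

\medskip\noindent\textbf{Step 4: putting the beads back.}
Just before the last letter $\bX$ we are at $\xi^{-\sigma}-r\one$. Write $A'=A_L+n$ and $B'=B_L$.

If $\sigma=-1$, then \eqref{eqn:XY} applies and takes us to $\xi^+$. We obtain $\Omega F^{\xi^+}(u_{A'}\otimes u_{B'})$.

If $\sigma=+1$, we use $\Omega\bX=(-v)^{kl}\Omega\varpi^k$, which follows from \eqref{eqn:block}. The operator $\varpi^k$ takes us to the decreasing vector $\xi'=(\xi^-_{k+1},\dots,\xi^-_N,\xi^-_1,\dots,\xi^-_k)$. We obtain $(-v)^{kl}\Omega F^{\xi'}(u_{B'}\otimes u_{A'})$.

By Proposition \ref{prop:sym}, in both cases the result factors through $\wedge^kV\otimes\wedge^lV$. It vanishes unless $A'\cap B'=\emptyset$, and otherwise equals
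$$
v^{N(N-1)}(-v^\sigma)^{\inv(A',B')}\,|A'\sqcup B'\rangle_r .
$$
Combining this with \eqref{eqn:step1}, \eqref{eqn:shift} and Step 3, we conclude that the right hand side of \eqref{eqn:main} equals $\tilde e_k|M\rangle_r$, where
$$
\tilde e_k=(qv)^{-km(N-1)}\,\overline{e_k(Z)} .
$$
For $k>N$ this holds trivially, as both are zero.

\medskip\noindent\textbf{Step 5: normalization.}
It remains to show that $\tilde e_k=e_k^{m/n}$. Let $\tilde p_k$ be the power sums attached to the $\tilde e_k$. By Proposition \ref{prop:prop}, $\tilde p_k$ is a multiple of $p_k^{m/n}$.

These operators do not depend on $r$, so we may compute them with $r$ slightly larger than $m/n$. A point $z=(h,d)$ of the parallelogram satisfies $nd-mh=n\eta(z)(r-m/n)$, which then forces $nd=mh$. This is incompatible with $0<\theta(z)<1$, so $L=0$.

Now specialize to $\Lambda_1$, where $s^r_{(d)}=x_1^d$ and all other $s^r_\lambda$ vanish. A term of \eqref{eqn:main} survives only if $\mu$ has at most one row and $A_0=\{\max M\}$. In that case $\nu_r$ increases by $m(N-1)$. So on $\Lambda_1$ we have $\tilde e_k=0$ for $k>1$, and
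$$
\tilde e_1x_1^d=q^{md+(m+1)(n-1)/2}x_1^{d+n}.
$$
Hence $\tilde p_k=\tilde e_1^{\,k}$ on $\Lambda_1$, and $\tilde p_k\cdot1$ is the right hand side of \eqref{eqn:norm}. Therefore $\tilde p_k=p_k^{m/n}$.
\end{proof}

\subsection{}\label{sub:infty}
Formula \eqref{eqn:main} also holds for $(n,m)=(0,1)$. Here $e_k^\infty$ is the Macdonald operator on $\Lambda_N$ whose eigenvalue on $P_\mu$ is $e_k(q^{\mu_1-1},q^{\mu_2-1}t^{-1},\dots,q^{\mu_N-1}t^{1-N})$.

To see this, take $\gamma=\tau_2^{-1}\tau_1$, so that $\bZ=\bX\bY\bX^{-1}$. By \cite[Section 2.2]{SV}, $\overline{\sum_iZ_i^k}=q^{-k}\,\overline{\sum_iY_i^k}$. So $\tilde e_k=e_k^\infty$, and Step 5 is not needed. In Step 2, first apply $\bX^{-1}$, which \eqref{eqn:XY} allows at $\xi^+$. Then perform a single stage $s=0$, with $w_{-1}=(-1,0)$ and $m_0=1$, sliding from $\theta=0$ to $\theta_1$. In Step 3 we now have $\eta(z)=h$, and the labels stay in $[-1,\mu_1+N-1]$. Everything else is unchanged.

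\section{Connection to ribbons and to the Leclerc--Thibon involution}\label{sec:ribbons}

\subsection{}
Let $r=m/n+\e$. We saw in Step 5 that $L=0$, and here $\sigma=-1$. So \eqref{eqn:main} is a sum over the ways to move $k$ distinct beads $n$ steps each. Moving them from the largest to the smallest adds a vertical $k$-strip of $n$-ribbons, by the usual dictionary \cite{LLT}. No moving bead jumps over another moving bead.

Consider one move $a\mapsto a+n$. Let $y$ be the number of beads above $a+n$. Let $J$ be the set of $j\in\{1,\dots,n-1\}$ such that $a+j$ is a bead. The ribbon has height $|J|$. Its $j$-th box has content $a-N+j$, and lies in row $y+\#\{j'\in J:j'\ge j\}$.

The move contributes $(-v)^{|J|}$ through the inversions, and changes $\nu_r$ by
$$
m(N-1)-2my-\sum_{j\in J}\big(1+2\lfloor mj/n\rfloor\big).
$$
Its total contribution to the coefficient of $s^r_\lambda$ is thus
$$
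(-1)^{|J|}\,q^{m(a-N+1)+(m+1)(n-1)/2}\,v^{-2my-2\sum_{j\in J}\lfloor mj/n\rfloor}=(-1)^{|J|}\prod_{j=1}^n\chi_j^{m_j}.
$$
This proves \eqref{eqn:negut}. For $m/n=0$ it is the classical Pieri rule, so $s^0_\lambda=s_\lambda$. Corollary \ref{cor:transition} then gives the Schur expansion of the stable bases of positive slope.

\subsection{}
Here is the smallest example with an exchange. Take $m/n=0$, $k=1$, $r=\frac12+\e$, $N=2$ and $\mu=(1)$, so $M=\{2,0\}$ and $\sigma=-1$. Only the points $(2,1)$ and $(-1,-1)$ act nontrivially.

If $A_0=\{0\}$, the first point contributes $v$. If $A_0=\{2\}$, then at the second point there is either no exchange, or an exchange of weight $-cq^{-1}$. Hence $e^0_1|\{2,0\}\rangle_r=|\{3,0\}\rangle_r+(v-cq^{-1})|\{2,1\}\rangle_r$, that is,
$$
p_1\cdot s^r_{(1)}=s^r_{(2)}+\Big(1-\frac{t-q}{qt}\Big)s^r_{(1,1)}.
$$
This can be checked directly from \eqref{eqn:stable}, since $s^r_{(1,1)}=s_{(1,1)}$ and
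$$
s^r_{(2)}=s_{(2)}+\frac{t-q}{qt}s_{(1,1)}=P_{(2)}+\frac{t-q}{qt(1-qt)}P_{(1,1)}.
$$

\subsection{}
The following is the theorem of Kononov and Smirnov \cite{KS}, which we have not used above. Our construction gives an algebraic proof, along the lines proposed in \cite{BG}. We adjoin $q^{1/2n}$ to $\BK$.

\begin{corollary}
Let $N\ge|\mu|$, and put $\tilde s^{\,\pm}_\mu=q^{mo_\mu/n}\,v^{\nu_{m/n-\e}(M)}\,s^{m/n\pm\e}_\mu$. Then the matrix expressing $\tilde s^{\,+}$ in terms of $\tilde s^{\,-}$ is the matrix of the Leclerc--Thibon involution of level $n$, with parameter $v$.
\end{corollary}

\begin{proof}
Let $F=F^{(m/n,\xi)}$, where $\xi$ is decreasing and $\xi_1-\xi_N<1/n$. Step 2 above, with $\delta=0$ and no sliding, gives $Z_1\cdots Z_kF=F\sZ_1\cdots\sZ_k$ for all $k$. So $Z_iF=F\sZ_i$. Rescale $u_a$ by $q^{ma^2/2n+\alpha a}$, with the constant $\alpha$ chosen so that $\sZ u_a=u_{a+n}$.

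The walls between $\xi$ and $\fs_i\xi$ involve only the indices $i,i+1$, and have $(h,d)\in\BZ(n,m)$. Hence $T_iF(u_a)=F(\check R_iu_a)$ whenever $|a_i-a_{i+1}|<n$. These formulas determine the action of the affine Hecke algebra generated by the $T_i$ and $Z_i$. It is the action that defines the $v$-wedges of level $n$ in \cite{KMS}. So $\Omega F$ factors through the space of these wedges.

Move from $(m/n,\xi)$ to slope $m/n-\e$, with $\xi$ shrinking to a much smaller size than $\e$. We cross only relevant walls with $i>j$, and they fix $u_a$ when $a$ is decreasing. Moving to $m/n+\e$ instead, we cross only relevant walls with $i<j$, and they fix $u_a$ when $a$ is increasing.

By Proposition \ref{prop:sym} and \eqref{eqn:content}, the decreasing wedge of $M$ therefore maps to $\tilde s^{\,-}_\mu$, up to a constant depending only on $N$ and $|\mu|$. Up to the same constant, the increasing wedge maps to $(-1)^{\binom N2}v^{-x}\tilde s^{\,+}_\mu$. Here
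$$
x=\binom N2-\nu_{m/n+\e}(M)+\nu_{m/n-\e}(M)
$$
is the number of pairs of beads that are not congruent modulo $n$. The involution of \cite{LT} sends the decreasing wedge to $(-1)^{\binom N2}v^x$ times the increasing one, which proves the claim.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:fusion}]
Consider the map that reverses the order of the factors within each block and inverts $v$. It preserves the relations of $\wedge^kV\otimes\wedge^lV$, multiplies every $u_A\otimes u_B$ by the same scalar, and conjugates $\bR$ into $\bR^{-1}$. So it is enough to treat $\bR$.

Let $k=1$. The entry $a$ meets the elements of $B$ in increasing order. Once it has been exchanged with some $b<a$, no further exchange is possible. Therefore
\begin{equation}\label{eqn:one}
\bR(u_a\otimes u_B)=v^{[a\in B]}u_a\otimes u_B+[a\notin B]\sum_{b\in B,\ b<a}c\,(-v)^{-|B\cap(b,a)|}\,u_b\otimes u_{B\cup a\setminus b},
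\end{equation}
where a bracket is $1$ if the statement in it holds and $0$ otherwise.

We now induct on $k$, the case $k=0$ being trivial. The operator $\bR$ preserves the multiset of all entries, and can only lower the entries of the first block. So both sides of the lemma vanish unless $(A',B')$ is an exchange of $(A,B)$ with $D\ge0$, which we assume. The entry $a=\max A$ passes through $B$ first, by \eqref{eqn:one}. The remaining entries then pass through by the induction hypothesis.

If $a\in A'$, then $a$ was not exchanged. The coefficient is $v^{[a\in B]}W_v(A\setminus a,B;A'\setminus a,B')$. This equals $W_v(A,B;A',B')$, because $D(a)=0$.

If $a\notin A'$, then $a\notin B$ and $D(a)=1$. The coefficient is
$$
\sum_{b\in B\cap A'}c\,(-v)^{-|B\cap(b,a)|-|A'\cap(b,a)|}\,W_v(A\setminus a,\ B\cup a\setminus b;\ A'\setminus b,\ B').
$$
In the term indexed by $b$, the function $D$ is lowered by $1$ on $(b,a]$. The factor $c$ equals the factor of the site $a$ in $W_v(A,B;A',B')$. So the ratio of this term to $W_v(A,B;A',B')$ is a product over the sites of $[b,a)$, as follows.
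\begin{itemize}
\item The site $b$ contributes $1$ if $b\in A'\setminus A$, and $1-v^{-2D(b)}$ if $b\in A\cap B$.
\item A site $x>b$ contributes $v^{-2}$ if it lies in $A'\setminus A$ or in $A\cap B$.
\item A site $x>b$ contributes $(1-v^{2-2D(x)})/(1-v^{-2D(x)})$ if it lies in $A\setminus A'$.
\item All other sites contribute $1$.
\end{itemize}

Let $S(x)$ be the sum, over all $b\in B\cap A'$ with $b<x$, of the product of the contributions of $[b,x)$. We claim that
$$
S(x)=\frac{1-v^{-2D(x)}}{1-v^{-2}}.
$$
Both sides vanish for $x\ll0$. Passing a site of $A'\setminus A$ replaces $S$ by $v^{-2}S+1$, and raises $D$ by $1$. Passing a site of $A\cap B$ replaces $S$ by $v^{-2}S+1-v^{-2D}=S$, and keeps $D$. Passing a site of $A\setminus A'$ multiplies $S$ by the ratio above, and lowers $D$ by $1$. This proves the claim. Hence $S(a)=1$, which completes the induction.
\end{proof}

\end{document}
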